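\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ti}{\widetilde}
\newcommand{\jp}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Soliton resolution for Adkins--Nappi maps]{A short proof of conditional soliton resolution for a semi--linear Skyrme equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawrie and Rodriguez proved that the stationary solution $Q_n$ of the co--rotational Adkins--Nappi equation is asymptotically stable, and that every solution of degree $n$ with bounded critical norm is global and scatters to $Q_n$. We give an elementary and self--contained proof of both statements. The equation is rewritten as a transport equation on the line. One weighted energy identity then reduces scattering to smallness of the amplitude, and this smallness follows from a Liouville theorem proved by integrating along characteristics. The argument needs no profile decomposition, minimal counterexample, spectral theory or Fourier analysis.
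\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the theorem of Lawrie and Rodriguez~\cite{LR} on the long--time behavior of co--rotational Adkins--Nappi maps. The theorem is proved in its original form, together with the elliptic theory and the Cauchy theory on which its statement rests. We begin with some background.

Wave maps from $\R^{1+3}$ to $\mathbb S^3$ can blow up~\cite{Sh}, and they admit no nontrivial static solutions of finite energy. Skyrme~\cite{Sk} modified the action so as to produce solitons, at the price of a quasilinear equation. The modification of Adkins and Nappi~\cite{AN} is semi--linear, but remains energy super--critical near the origin. Small data scattering in degree zero is due to Geba, Nakanishi and Rajeev~\cite{GNR}. Lawrie~\cite{L} proved that solutions of degree zero with bounded critical norm scatter, and \cite{LR} extended this to every degree.

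The proofs in \cite{L,LR} follow the concentration compactness method of Kenig and Merle~\cite{KM08}. They use Strichartz estimates (in \cite{LR}, for a wave equation with a potential), a long--time perturbation lemma, and linear and nonlinear profile decompositions. Profiles at small scales are governed by the super--critical equation $u_{tt}-\Delta u+\frac43u^5=0$ in $\R^{1+5}$ and need separate treatment; see \cite{KM11b,DL} for equations of this type. The resulting minimal counterexample is excluded by the channels of energy of \cite{DKM13,DKM14,KLS}.

Recently Jeong~\cite{J} proved unconditional soliton resolution for the co--rotational Skyrme model. He avoids profile decompositions by subtracting the radiation, and then follows the rigidity argument of \cite{LR}. His compactness step uses the fact that the transformed Skyrme equation is sub--critical near the origin, which is not the case here.

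\subsection{Adkins--Nappi maps}
Put $\Delta=\p_r^2+\frac2r\p_r$ and
\[
B(\psi)=\psi-\sin\psi\cos\psi,\qquad P=BB'=2B\sin^2\psi,\qquad
G(r,\psi)=\frac{\sin2\psi}{r^2}+\frac{P(\psi)}{r^4}.
\]
The co--rotational Adkins--Nappi equation is
\begin{equation}\label{an}
\psi_{tt}-\Delta\psi+G(r,\psi)=0,\qquad \psi(t,0)=0,\quad\psi(t,\infty)=n\pi ,
\end{equation}
where the integer $n\ge0$ is the degree. Its energy is $\frac12\int_0^\infty \mathbf e\,r^2dr$, with
\[
\mathbf e=\psi_t^2+\psi_r^2+\frac{2\sin^2\psi}{r^2}+\frac{B(\psi)^2}{r^4}.
\]
For each $n$ there is exactly one stationary solution $Q_n$ (Theorem~\ref{t:Q}). We write $\vec\psi=(\psi,\psi_t)$ and $\vec Q_n=(Q_n,0)$. Let $\HH_0$ be the space of radial pairs
\[
(\fy_0,\fy_1)\in(\dot H^2\times\dot H^1)\cap(\dot H^1\times L^2)(\R^3),\qquad \fy_0(0)=0,
\]
with the norm of this intersection, and let $\HH_n=\vec Q_n+\HH_0$. These are the spaces of \cite{LR}. Data in $\HH_n$ generate a unique solution, continuous in $\HH_n$, on a maximal interval $(-T_-,T_+)$ (Proposition~\ref{p:lwp}). We say that it \emph{scatters to $\vec Q_n$ as $t\to\pm\infty$} if there is a solution $\vec\fy_L^{\,\pm}\in C(\R;\HH_0)$ of
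\begin{equation}\label{free}
\fy_{tt}-\Delta\fy+\frac2{r^2}\fy=0
\end{equation}
such that $\|\vec\psi(t)-\vec Q_n-\vec\fy_L^{\,\pm}(t)\|_{\HH_0}\to0$ as $t\to\pm\infty$.

\begin{thm}[Main Theorem; Lawrie--Rodriguez \cite{LR}, Lawrie \cite{L} for $n=0$]\label{t:main}
Let $n\ge0$, and let $\vec\psi$ be the maximal solution of \eqref{an} with data in $\HH_n$.
\begin{itemize}
\item[(a)] There is $\e_0=\e_0(n)>0$ such that, if $\|\vec\psi(0)-\vec Q_n\|_{\HH_0}<\e_0$, then $\vec\psi$ is global and scatters to $\vec Q_n$ in both time directions.
\item[(b)] If
\begin{equation}\label{bound}
A:=\sup_{0\le t<T_+}\|\vec\psi(t)-\vec Q_n\|_{\HH_0}<\infty,
\end{equation}
then $T_+=\infty$ and $\vec\psi$ scatters to $\vec Q_n$ as $t\to\infty$. The same holds for negative times.
\end{itemize}
\end{thm}

\begin{rem}
Only the proof is new. It relies on textbook facts alone, chiefly Hardy's inequality, the $L^2$ bound for the Hardy--Littlewood maximal function, the maximum principle, Kirchhoff's formula and the Arzel\`a--Ascoli theorem. In particular, no theorem about the quintic equation is used. We do not address whether \eqref{bound} holds for all solutions.
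\end{rem}

\begin{rem}
Many of the ideas have a history. The monotone quantity in Lemma~\ref{l:range} and the supersolution $r^2Q_n'$ in Proposition~\ref{p:theta} are taken from \cite{L,LR}. Our uniqueness proof for $Q_n$ is the sliding method of Berestycki and Nirenberg~\cite{BN}, with dilations in place of translations. The reduction to the line is a form of the Lax--Phillips translation representation~\cite{LP}, and its two components are close to the quantities $v_0,v_1$ of \cite{KLS,LR}. The maximal function was used for radial waves by Klainerman and Machedon~\cite{KlM}. Virial estimates after a Darboux transformation appear, for instance, in \cite{KMM}. Comparison through the positive wave kernel in $\R^3$ is as in John~\cite{Jo}.

Passing to a limit that does not radiate, and then classifying it, is a strategy found in \cite{Ko,MM,DKM13}; see also \cite{CDKM}. Decay by integration along characteristics is used in \cite{KM11a,KM11b}. Our selection of a scale is a variant of the doubling lemma of \cite{PQS}. The main simplifications come from Proposition~\ref{p:morawetz}, Lemma~\ref{l:count} and Proposition~\ref{p:rigid}, which we have not found elsewhere in this form.
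\end{rem}

\subsection{Outline of the paper}
Section~\ref{s:Q} constructs $Q_n$, proves its uniqueness, and produces a positive zero--energy solution of the linearized equation. In Section~\ref{s:lin} we pass to the transport equation and prove a space--time estimate for the linearized flow.

Section~\ref{s:stab} contains the Cauchy theory and an a priori estimate. This estimate shows that a bounded solution scatters if the set
\[
\Sigma=\{(t,r): t\geq 0,\ |\psi(t,r)-Q_n(r)|\ge\e\min(r^{1/2},1)\}
\]
stays away from $r=0$ and from $t=\infty$. For small data $\Sigma$ is empty, which gives part (a).

In Section~\ref{s:rig} we show that $\Sigma$ has this property whenever \eqref{bound} holds. Otherwise, rescaling at suitable points of $\Sigma$ gives a nonzero limit without radiation. A Liouville theorem shows that the limit is static, and this contradicts the elliptic theory. Finite time blow--up, concentration in infinite time and failure to relax are all excluded by this one argument.

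\section{Stationary Adkins--Nappi Maps}\label{s:Q}

From now on $n$ is fixed, and all constants may depend on it. We write $\jp r=(1+r^2)^{1/2}$. The stationary problem is
\begin{equation}\label{ode}
\Delta\psi=G(r,\psi)\quad(r>0),\qquad\psi(0+)=0,\quad\psi(\infty)=n\pi.
\end{equation}

\begin{thm}\label{t:Q}
Problem \eqref{ode} has exactly one solution $Q=Q_n$. It has finite energy, it is nondecreasing, and
\begin{equation}\label{Qbd}
|Q|\lesssim r\ \ (r\le1),\qquad |Q-n\pi|\lesssim r^{-3/2}\ \ (r\ge1),\qquad |rQ'|\lesssim\min(r,r^{-3/2}).
\end{equation}
\end{thm}

\subsection{Existence}
Minimize the static energy over $n\pi+\dot H^1_{\rm rad}(\R^3)$. A minimizing sequence has a subsequence that converges weakly, and locally uniformly on $(0,\infty)$. By Fatou's lemma the limit $\psi$ is a minimizer. It solves the differential equation and tends to $n\pi$ at infinity. The function
\[
|(\psi^2-\sin^2\psi)'|=2|B\psi'|\le r^2\psi'^2+r^{-2}B^2
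\]
is integrable, so $|\psi|$ has a finite limit at $r=0$. This limit is zero because $r^{-2}B^2$ is integrable.

\subsection{Uniqueness}

\begin{lem}\label{l:range}
Every solution $\psi$ of \eqref{ode} obeys the bounds \eqref{Qbd}. If $n=0$, then $\psi=0$. If $n\ge1$, then $0<\psi<n\pi$.
\end{lem}

\begin{proof}
We have $\Delta(\psi-n\pi)=(2+o(1))r^{-2}(\psi-n\pi)$ as $r\to\infty$, whereas $\Delta r^{-3/2}=\frac34r^{-7/2}$. The maximum principle gives $|\psi-n\pi|\lesssim r^{-3/2}$ for $r\ge 1$. Next, the function
\[
\Omega=r^4\psi'^2-2r^2\sin^2\psi-B(\psi)^2\qquad\text{satisfies}\qquad\Omega'=-4r\sin^2\psi .
\]
Since $r\psi'\to0$ along some sequence $r\to0$, we have $\Omega(0+)=0$. The decay just proved gives $\Omega(\infty)\ge-n^2\pi^2$. If $n=0$, it follows that $\Omega=0$, and hence $\psi=0$.

Let $n\ge1$. By uniqueness for ODEs, $\sin\psi$ vanishes on no interval, so $-n^2\pi^2<\Omega<0$. At a zero of $\psi$ we would have $\Omega\ge0$. At a maximum with $\psi\ge n\pi$ we would have $\Omega\le-n^2\pi^2$. Hence $0<\psi<n\pi$.

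Choose $a$ with $\psi\le\pi/4$ on $(0,a]$, and let $v=\arctan(r/a)$. On this interval $r^2\Delta v=\sin2v\cos^2v\le\sin2v$, while $r^2\Delta\psi\ge\sin2\psi$. So $\psi-v$ has no positive maximum in $(0,a)$, and $\psi\le v\le r/a$ there. Finally,
\begin{equation}\label{Phi'}
(r^2\psi')'=\sin2\psi+r^{-2}P(\psi)=O(\min(r,r^{-3/2})).
\end{equation}
Thus $r^2\psi'$ has limits at $0$ and $\infty$. They vanish by the bounds on $\psi$, and integrating \eqref{Phi'} gives the bound on $\psi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Q}]
Let $n\ge1$, and let $\psi_1,\psi_2$ solve \eqref{ode}. We show that
\[
v_\la(r):=\psi_1(\la r)\ge\psi_2(r)\qquad\text{for all }\la\ge1,\ r>0 .
\]
Taking $\la=1$ and exchanging the two solutions then gives uniqueness. Taking $\psi_1=\psi_2$ gives monotonicity. Since $P\ge0$ on $[0,\infty)$,
\begin{equation}\label{super}
\Delta v_\la=G(r,v_\la)-(1-\la^{-2})r^{-4}P(v_\la)\le G(r,v_\la).
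\end{equation}

Note that $P'=4\sin^4\psi+2B\sin2\psi$. Hence $G(r,\cdot)$ is strictly increasing on $[0,\pi/4]$ for all $r$, and on $[n\pi-\delta,n\pi]$ for $r\ge1$ if $\delta$ is small. Choose $a<1<b$ with $\psi_2\le\pi/4$ on $(0,a]$ and $\psi_1\ge n\pi-\delta$ on $[b,\infty)$. If $v_\la\ge\psi_2$ on $[a,b]$, then $v_\la\ge\psi_2$ everywhere. Indeed, at a positive maximum of $\psi_2-v_\la$ outside $[a,b]$ we would have
\[
0\ge\Delta(\psi_2-v_\la)\ge G(r,\psi_2)-G(r,v_\la)>0 .
\]

By Lemma~\ref{l:range}, $v_\la\ge\psi_2$ on $[a,b]$ for large $\la$. Let $\la_0\ge1$ be the least number such that this holds for all $\la\ge\la_0$. If $\la_0>1$, then $v_{\la_0}$ touches $\psi_2$ from above at a point of $[a,b]$. The strong maximum principle gives $v_{\la_0}\equiv\psi_2$. Then \eqref{super} forces $P(\psi_2)\equiv0$, which is false. So $\la_0=1$.
\end{proof}

\subsection{The linearized operator}
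Define
\[
\Gamma(r,\psi)=G_\psi-\frac2{r^2}=\frac{P'(\psi)}{r^4}-\frac{4\sin^2\psi}{r^2},\qquad V(r)=\Gamma(r,Q(r)),
\]
and $L=-\p_r^2+2r^{-2}+V$. By \eqref{Qbd}, $|V|\lesssim\jp r^{-5}$.

\begin{prop}\label{p:theta}
The equation $L\Theta=0$ has a solution $\Theta=\vartheta/r$ on $(0,\infty)$ with $\vartheta\simeq1$, $|\vartheta'|\lesssim r\jp r^{-5}$ and $|\vartheta''|\lesssim1$.
\end{prop}

\begin{proof}
The equation for $\vartheta$ is $(r^{-2}\vartheta')'=r^{-2}V\vartheta$. Since $rV\in L^1(0,\infty)$, the Volterra equation
\[
\vartheta(r)=1+\int_r^\infty\frac{\rho^3-r^3}{3\rho^2}V(\rho)\vartheta(\rho)\,d\rho
\]
has a bounded continuous solution on $[0,\infty)$, and $\vartheta(\infty)=1$. The derivative bounds follow from $\vartheta'=-r^2\int_r^\infty\rho^{-2}V\vartheta\,d\rho$. It remains to show that $\vartheta$ has no zero in $[0,\infty)$.

For $n=0$ we have $\vartheta=1$, so let $n\ge1$. Put $\Phi=r^2Q'\ge0$. Differentiating \eqref{Phi'} gives $L\Phi=2r^{-3}P(Q)$. The Wronskian of $\Theta$ and $\Phi$ vanishes at infinity, so
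\[
(\Theta\Phi'-\Theta'\Phi)(r)=\int_r^\infty2\rho^{-3}P(Q)\Theta\,d\rho .
\]
Suppose that $r_0\ge0$ is the largest zero of $\vartheta$, and let $r\downarrow r_0$. The right side has a positive limit. If $r_0>0$, the left side tends to $-\Theta'(r_0)\Phi(r_0)\le0$. If $r_0=0$, then $\vartheta=O(r^2)$, and the left side tends to $0$ by \eqref{Qbd} and \eqref{Phi'}. Both cases are contradictory.
\end{proof}

\section{Linear Estimates}\label{s:lin}

In the rest of the paper $\|\cdot\|_2$ denotes the $L^2$ norm with respect to $dr$ or $dx$, without weight.

\subsection{Reduction to a transport equation}
Let
\[
Dv=rv_r+2v,\qquad \TT v=rv-\int_r^\infty v\,d\rho,\qquad\text{so that}\quad\p_r\TT=D .
\]
Write $v^{\rm o}$ and $v^{\rm e}$ for the odd and even extensions of $v$ to $x\in\R$. To a pair $\vec\fy=(\fy,\fy_t)\in\HH_0$ we associate
\[
p=D\fy,\qquad q=\TT\fy_t,\qquad g=p^{\rm o}-q^{\rm e},\qquad f=g_x,\qquad U=U[\fy]=\frac{|\fy|}r+|\fy_r| .
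\]
For a function $u$ on $\R$, let $\bar u(r)=\frac1r\int_{-r}^r|u|\,dx$. Finally, let $\ell(r)=\min(r^{1/2},1)$.

\begin{lem}\label{l:iso}
The map $\vec\fy\mapsto g$ is an isomorphism from $\HH_0$ onto $H^1(\R)$. Moreover,
\begin{equation}\label{avg}
U+|\fy_t|\lesssim\bar f,\qquad|\fy|\lesssim\bar g .
\end{equation}
If $\|\vec\fy\|_{\HH_0}\le1$, then
\begin{equation}\label{pw}
|\fy|+r|\fy_r|\lesssim\ell,\qquad|\fy|+|\fy_t|\lesssim r^{-1/2},\qquad\|\fy\|_2+\|U\|_2+\|\fy_t\|_2\lesssim1 .
\end{equation}
\end{lem}

\begin{proof}
Integration by parts gives
\[
\|\TT v\|_2=\|rv\|_2,\qquad\|rv'+av\|_2^2=\|rv'\|_2^2+a(a-1)\|v\|_2^2 .
\]
We apply the second identity to $p=r\fy_r+2\fy$, to $p_r=r\fy_{rr}+3\fy_r$ and to $q_r=D\fy_t$. With Hardy's inequality $\|v\|_2\le2\|rv'\|_2$, this shows that $\|p\|_{H^1}+\|q\|_{H^1}\simeq\|\vec\fy\|_{\HH_0}$. Also $p(0)=2\fy(0)=0$, so $\|g\|_{H^1(\R)}\simeq\|\vec\fy\|_{\HH_0}$. The inverse map is
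\[
\fy=r^{-2}\int_0^r\rho\,p\,d\rho,\qquad\fy_t=r^{-2}\int_0^r\rho\,q_\rho\,d\rho .
\]
It sends $C_c^\infty(\R)$ into $\HH_0$, so the range is dense as well as closed. These formulas and $|p|\le r\bar f$ give \eqref{avg}. Then \eqref{pw} follows from the inequalities of Cauchy--Schwarz and Hardy, and from $\|g\|_\infty\lesssim\|g\|_{H^1}$.
\end{proof}

We have $\Delta\fy-2r^{-2}\fy=(p/r)_r$ and $\TT(p/r)_r=p_r$. Therefore, if $rN\in L^1_tL^2_r$, the equation
\begin{equation}\label{wave}
\fy_{tt}-\Delta\fy+\frac2{r^2}\fy=N
\end{equation}
for $\vec\fy\in C(I;\HH_0)$ is equivalent to the system $p_t=q_r$, $q_t=p_r+\TT N$. In terms of $g$ and $f$ this reads
\begin{equation}\label{tr}
(\p_t+\p_x)g=-(\TT N)^{\rm e},\qquad(\p_t+\p_x)f=-(DN)^{\rm o},\qquad f(t,\pm r)=p_r\mp p_t .
\end{equation}
We use the second equation only when $DN\in L^1_tL^2_r$, in which case it is the derivative of the first. In particular, the flow of \eqref{free} is translation in $H^1(\R)$.

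\subsection{Space--time estimates}
On a time interval $I\ni0$, define
\[
\|u\|_X=\inf\{\|H\|_2:|u(t,x)|\le H(x-t)\text{ for all }t\in I\text{ and a.e. }x\},
\]
\[
\|S\|_Y=\Big\|\int_I|S(t,x+t)|\,dt\Big\|_{L^2_x}.
\]
Functions of $(t,r)$ are extended evenly when we take their $Y$ norm. It is immediate that
\begin{equation}\label{XY}
\begin{gathered}
\sup_t\|u(t)\|_2\le\|u\|_X\le\|u(0)\|_2+\|(\p_t+\p_x)u\|_Y,\\
\|S\|_Y\le\|S\|_{L^1_tL^2_x},\qquad\iint|uS|\,dx\,dt\le\|u\|_X\|S\|_Y .
\end{gathered}
\end{equation}

\begin{lem}\label{l:max}
Let $\kappa(t,r)\ge0$ be nonincreasing in $r$. Then
\[
\big\|\sup_r\bar u\big\|_{L^2_t}\lesssim\|u\|_X,\qquad
\|a(t)\kappa(t,r)\|_Y\lesssim\|a\|_{L^2_t}\,\sup_t\int_0^\infty\kappa(t,r)\,dr .
\]
\end{lem}

\begin{proof}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. If $|u|\le H(x-t)$, then $\bar u(t,r)\le2\mathcal MH(-t)$. For $\zeta\in L^2(\R)$,
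\[
\int_\R\kappa(t,|x|)\,|\zeta(x-t)|\,dx\le2\mathcal M\zeta(-t)\int_0^\infty\kappa(t,r)\,dr .
\]
Since $\mathcal M$ is bounded on $L^2$, the first estimate follows directly and the second by duality.
\end{proof}

The quantity that controls scattering is the $L^2_t$ norm of
\[
m(t)=\sup_{r>0}U(t,r).
\]
By \eqref{avg} and Lemma~\ref{l:max}, $\|m\|_{L^2_t}\lesssim\|f\|_X$. The next proposition bounds $m$ in the presence of the potential $V$.

\begin{prop}\label{p:morawetz}
Let $\vec\fy\in C([0,T];\HH_0)$ solve
\[
\fy_{tt}-\Delta\fy+2r^{-2}\fy+V\fy=F,
\]
where $F^\sharp:=|F|+r|F_r|\in L^1_tL^2_r$. Then, with a constant independent of $T$,
\[
\|m\|_{L^2_t}\lesssim\|\vec\fy(0)\|_{\HH_0}+\|F^\sharp\|_Y .
\]
\end{prop}

\begin{proof}
We factor $L$ twice. Let $\cA=\Theta\p_r\Theta^{-1}$ and $\cA^*=-\Theta^{-1}\p_r\Theta$, so that $L=\cA^*\cA$. Put
\[
h(r)=\frac1{\Theta(r)}\int_r^\infty\Theta^2\,d\rho=\frac1{\vartheta(r)}\int_1^\infty\frac{\vartheta(r\sigma)^2}{\sigma^2}\,d\sigma,\qquad b=\frac{h'}h .
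\]
Proposition~\ref{p:theta} gives $h\simeq1$ and $|b|\lesssim\jp r^{-4}$. Since $\cA^*h=\Theta$, the Schr\"odinger operator $\cA\cA^*$ annihilates $h$. Hence
\[
\cA\cA^*=-\p_r^2+h''/h=-(\p_r+b)(\p_r-b).
\]

Let $\gamma=r\vartheta'/\vartheta$, and note that $\gamma$ and $\gamma'$ are bounded. Set
\[
v=\cA(r\fy)=(D-\gamma)\fy,\qquad S=\cA(rF)=(D-\gamma)F .
\]
Then $v(t,0)=0$, $\|v\|_{H^1}+\|v_t\|_2\lesssim\|\vec\fy\|_{\HH_0}$ and $|S|\lesssim F^\sharp$. Extend $v$, $b$ and $S$ as odd functions of $x$. Applying $\cA$ to the equation $(\p_t^2+L)(r\fy)=rF$ gives
\[
v_{tt}=(\p_x+b)(\p_x-b)v+S .
\]
This also holds across $x=0$. Indeed, both sides are odd, and an odd test function can be cut off near $x=0$ because it is $O(|x|)$ there and $v_x\in L^2$. Therefore $u=v_x-bv-v_t$ solves
\begin{equation}\label{ueq}
(\p_t+\p_x)u(t,x)=-b(x)u(t,-x)-S(t,x).
\end{equation}

The function $\alpha(x)=\sinh(3\int_0^x|b|)$ is odd, bounded and Lipschitz, and $\alpha'-2|\alpha b|\ge|b|$. Using that $b$ is odd, we obtain from \eqref{ueq}
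\[
\frac d{dt}\int u^2\,dx=-2\int uS\,dx,\qquad
\frac d{dt}\int\alpha u^2\,dx\ge\int|b|u^2\,dx-2\int\alpha uS\,dx .
\]
It follows that $\iint|b|u^2\lesssim\|u(0)\|_2^2+\|u\|_X\|S\|_Y$. The Cauchy--Schwarz inequality along characteristics gives
\[
\|b(x)u(t,-x)\|_Y^2\le\|b\|_{L^1}\iint|b|u^2 .
\]
The norm $\|u\|_X$ is finite, since the right side of \eqref{ueq} lies in $L^1_tL^2_x$. Thus \eqref{XY} yields
\[
\|u\|_X\lesssim\|u(0)\|_2+\|S\|_Y+\big(\|u\|_X\|S\|_Y\big)^{1/2},
\]
and so $\|u\|_X\lesssim\|\vec\fy(0)\|_{\HH_0}+\|F^\sharp\|_Y$.

To recover $\fy$, we integrate the identities
\[
\Big(\frac vh\Big)_r=\frac{u(t,r)+u(t,-r)}{2h},\qquad\Big(\frac{r^2\fy}\vartheta\Big)_r=\frac{rv}\vartheta
\]
from $r=0$. This gives $|v|+|\fy|\lesssim r\bar u$. Since $r\fy_r=v+(\gamma-2)\fy$, we get $U\lesssim\bar u$, and Lemma~\ref{l:max} completes the proof.
\end{proof}

\section{Asymptotic Stability of $Q_n$}\label{s:stab}

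Write $\psi=Q+\fy$ and $W(r,\chi)=\Gamma(r,Q(r)+\chi)$. Then \eqref{an} becomes \eqref{wave} with
\begin{equation}\label{N}
N=-\int_0^\fy W(r,\chi)\,d\chi .
\end{equation}
A \emph{solution} is a function $\vec\fy\in C(I;\HH_0)$ that satisfies this equation in the sense of distributions in $r>0$. In the rest of the paper, constants may depend on an upper bound $A$ for the $\HH_0$ norms involved.

\subsection{The nonlinearity and the Cauchy theory}

\begin{lem}\label{l:N}
Let $\vec\fy,\vec{\ti\fy}\in\HH_0$ have norm at most $A$, and let $N,\ti N$ be given by \eqref{N}. Put
\[
k=\jp r^{-3/2}+r^{-2}\max(\fy^2,\ti\fy^2).
\]
Then $k\lesssim r^{-1}$, and
\begin{equation}\label{lip}
r|N-\ti N|\lesssim k|\fy-\ti\fy|,\qquad|D(N-\ti N)|\lesssim k\,U[\fy-\ti\fy].
\end{equation}
If $\ti\fy=0$, then $F=N+V\fy$ satisfies
\begin{equation}\label{quad}
F^\sharp\lesssim\frac{|\fy|}\ell\,k\,U .
\end{equation}
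\end{lem}

\begin{proof}
The bound on $k$ follows from \eqref{pw}. We claim that, for $|\chi|\lesssim\min(r^{1/2},r^{-1/2})$,
\begin{equation}\label{W}
|W|+r|W_r|+\ell\big(|W_\chi|+r|W_{\chi r}|\big)\lesssim r^{-1}\big(\jp r^{-3/2}+r^{-2}\chi^2\big).
\end{equation}
Let $r\le1$, and put $\omega=r+|\chi|\lesssim r^{1/2}$. Since $P(\psi)=\frac43\psi^5+O(\psi^7)$, at $\psi=Q+\chi$ we have
\[
|\p_\psi^j\Gamma|+r|\p_r\p_\psi^j\Gamma|\lesssim\omega^{4-j}r^{-4}\qquad(j=0,1,2).
\]
Also $r|Q'|\lesssim\omega$. So the left side of \eqref{W} is $\lesssim\omega^2r^{-3}$, as required. For $r\ge1$ we have $|\psi-n\pi|\lesssim r^{-1/2}$, and the same derivatives of $\Gamma$ are $O(r^{-3+j/2})$. As $r|Q'|\lesssim r^{-3/2}$, the left side of \eqref{W} is $O(r^{-5/2})$. This proves the claim.

Now \eqref{lip} and \eqref{quad} follow from \eqref{W}, the bound $r|\fy_r|+r|\ti\fy_r|\lesssim\ell$, and the formulas
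\[
DN=-\int_0^\fy(2W+rW_r)\,d\chi-rW(r,\fy)\fy_r,\qquad F=-\int_0^\fy\big(W(r,\chi)-W(r,0)\big)\,d\chi .\qedhere
\]
\end{proof}

\begin{prop}\label{p:lwp}
For any data in $\HH_0$ there is a unique maximal solution. On compact subintervals of its interval of existence, $m\in L^2_t$ and $\TT N\in L^1_tH^1_r$.
\end{prop}

\begin{proof}
\emph{Existence.} Since $k\lesssim1+m^2+\ti m^2$, the estimates \eqref{lip} and \eqref{pw} give
\begin{equation}\label{lipH}
\|\TT(N-\ti N)\|_{H^1}\lesssim(1+m^2+\ti m^2)\|g-\ti g\|_{H^1}.
\end{equation}
Let $g_L=g(0,x-t)$, and let $\|g\|_Z=\|g\|_X+\|g_x\|_X$ on $[0,\tau]$. Consider the set of $g\in C([0,\tau];H^1)$ with $\|g-g_L\|_Z\le\delta\le1$. By Lemma~\ref{l:max}, the function $m$ associated with $g_L$ lies in $L^2(\R)$. So if $\tau$ is small enough, then $\|m\|_{L^2(0,\tau)}\lesssim\delta$ throughout this set.

By \eqref{XY} and \eqref{lipH}, the Duhamel map for \eqref{tr} has Lipschitz constant $O(\tau+\delta^2)$ on this set, and its values lie within $O(\tau+\delta^2)$ of $g_L$. Choosing first $\delta$ and then $\tau$ small, we obtain a fixed point. Negative times are treated by time reversal.

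\emph{Uniqueness.} Let $z$ be the difference of two solutions on $[0,\tau]$ with the same data. By \eqref{avg}, $r^{-1/2}|\fy|\lesssim\|f(t)\|_{L^2(-r,r)}$. As $f\in C([0,\tau];L^2)$, this tends to $0$ with $r$, uniformly in $t$. The same holds for $\ti\fy$, so \eqref{lip} gives
\[
|N-\ti N|\le\big(\tfrac18r^{-2}+C\big)|z| .
\]
For $y\in\R^3$, the vector field $z(t,|y|)\,y/|y|$ solves the three--dimensional wave equation with zero data and source $(N-\ti N)\,y/|y|$. (A point has zero capacity in $\R^3$, so the origin contributes nothing.)

Let $K=\sup r^{1/2}|z|$, which is finite by \eqref{pw}. The kernel in Kirchhoff's formula is positive. Its time integral is the Newton kernel, which maps $r^{-5/2}$ to $4r^{-1/2}$. Also, the spherical means of the superharmonic function $r^{-1/2}$ do not exceed its value at the center. Hence $K\le(\frac12+\frac12C\tau^2)K$, and $K=0$ for small $\tau$.

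The local solutions therefore patch to a unique maximal one, and the last assertion follows from the construction and \eqref{lipH}.
\end{proof}

\subsection{A scattering criterion}

\begin{prop}\label{p:crit}
For each $A$ there is $\e_1(A)>0$ with the following property. Let $0<\e\le\e_1$ and $T\le T_+$. Suppose that $\|\vec\fy(t)\|_{\HH_0}\le A$ on $[0,T)$, and put
\begin{equation}\label{Sigma}
\Sigma=\{(t,r)\in[0,T)\times(0,\infty):|\fy(t,r)|\ge\e\ell(r)\}.
\end{equation}
Then, on $[0,T)$,
\begin{equation}\label{apriori}
\sup_t\|\vec\fy(t)\|_{\HH_0}+\|\TT N\|_Y+\|DN\|_Y\lesssim E:=\|\vec\fy(0)\|_{\HH_0}+\|\mathbf 1_\Sigma\,r^{-3/2}\|_Y .
\end{equation}
If $T=T_+$ and $E<\infty$, then $T_+=\infty$ and $\vec\psi$ scatters to $\vec Q$ as $t\to\infty$.
\end{prop}

\begin{proof}
It suffices to prove \eqref{apriori} on compact subintervals $[0,T']$, where all the norms below are finite. We use Lemma~\ref{l:N} with $\ti\fy=0$. The function
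\[
k^*=\jp r^{-3/2}+\Big(\int_r^\infty U\,\frac{d\rho}\rho\Big)^2
\]
is nonincreasing in $r$, and $k\le k^*$ because $|(\fy/r)_r|\le U/r$. Hardy's inequality and \eqref{pw} give $\int_0^\infty k^*dr\lesssim1$. Hence, by Lemma~\ref{l:max},
\begin{equation}\label{km}
\|k^*m\|_Y\lesssim\|m\|_{L^2_t}.
\end{equation}
By \eqref{quad}, $F^\sharp\lesssim\e k^*m$ outside $\Sigma$, and $F^\sharp\lesssim kU\lesssim r^{-3/2}$ on $\Sigma$. Proposition~\ref{p:morawetz} now gives
\[
\|m\|_{L^2_t}\lesssim E+\e\|m\|_{L^2_t},
\]
so $\|m\|_{L^2_t}\lesssim E$ if $\e_1$ is small. Since $|DN|\lesssim k^*m$, it follows from \eqref{km}, \eqref{tr} and \eqref{XY} that $\|DN\|_Y+\|f\|_X\lesssim E$.

It remains to bound $g$ itself. Let $R\ge1$. Treating $r\le R$ and $r\ge R$ separately, we get
\[
r|N|\lesssim k|\fy|\lesssim R\,k^*m+(r+R)^{-3/2}\sup_r\bar g .
\]
If $r|N|\le a(t)\kappa$ with $\kappa$ nonincreasing in $r$, then $|\TT N|\le a(t)\big(\kappa+\int_r^\infty\kappa\,d\rho/\rho\big)$. The last factor is nonincreasing, and its integral is twice that of $\kappa$. So Lemma~\ref{l:max} gives
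\[
\|\TT N\|_Y\lesssim RE+R^{-1/2}\|g\|_X,\qquad\text{while}\quad\|g\|_X\lesssim E+\|\TT N\|_Y .
\]
Fixing $R$ large proves \eqref{apriori}.

Now let $T=T_+$ and $E<\infty$. By \eqref{tr}, \eqref{apriori} and dominated convergence, $g(t,\cdot+t)$ converges in $H^1(\R)$ as $t\uparrow T_+$. If $T_+$ were finite, Proposition~\ref{p:lwp} would continue the solution past $T_+$. So $T_+=\infty$, and by Lemma~\ref{l:iso} the convergence is exactly scattering in $\HH_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Take $A=1$ and $\e=\e_1(1)$. By \eqref{pw} there is $\delta\in(0,1)$ such that $\Sigma$ is empty whenever $\|\vec\fy(t)\|_{\HH_0}\le\delta$ on $[0,T)$. In that case \eqref{apriori} gives $\|\vec\fy(t)\|_{\HH_0}\le C_1\|\vec\fy(0)\|_{\HH_0}$ on $[0,T)$, with $C_1\ge1$. Let $\e_0=\delta/(2C_1)$. By continuity the norm stays below $\delta$ on $[0,T_+)$, so Proposition~\ref{p:crit} applies with $T=T_+$ and $\Sigma=\emptyset$. Time reversal gives the statement for negative times.
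\end{proof}

\section{Compactness and Rigidity}\label{s:rig}

Assume \eqref{bound}, and define $\Sigma$ by \eqref{Sigma} with $T=T_+$. The number $\e\le\e_1(A)$ depends only on $A$ and $n$, and is fixed in Section~\ref{s:end}. By \eqref{pw}, $\Sigma\subset\{r\le R_*\}$ for some $R_*$. We will prove the following.

\begin{prop}\label{p:Sigma}
There is no sequence of points of $\Sigma$ along which $r\to0$ or $t\to\infty$.
\end{prop}

\subsection{Compactness}
We first show that only boundedly many scales of $\Sigma$ can be seen from any one time.

\begin{lem}\label{l:count}
For each $K\ge1$ there is $J(K)<\infty$ with the following property. Let $\tau\in[0,T_+]$ be finite, and let $(t_i,r_i)\in\Sigma$, $1\le i\le J$, satisfy
\[
r_{i+1}\ge2r_i,\qquad|t_i-\tau|\le Kr_i .
\]
Then $J\le J(K)$.
\end{lem}

\begin{proof}
After increasing $K$ by one, we may assume that $\tau<T_+$. Let $E(t;\rho)=\int_0^\rho\mathbf e\,r^2dr$. In $r>0$ we have $\p_t(r^2\mathbf e)=\p_r(2r^2\psi_t\psi_r)$ and $|2\psi_t\psi_r|\le\mathbf e$. The flux $r^2\psi_t\psi_r$ is $O(r)$ at the origin. Therefore
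\begin{equation}\label{fsp}
E(t;\rho)\le E(\tau;\rho+|t-\tau|).
\end{equation}
For $r\le1$ we have $|\psi|\lesssim r^{1/2}$, and so $B^2\lesssim r^2\psi^2$. By \eqref{Qbd} and \eqref{pw},
\begin{equation}\label{hardy}
\int_0^1\mathbf e(\tau,r)\,dr\lesssim1 .
\end{equation}

Fix $r_0\le1/(K+1)$ so small that $|Q|\le\frac12\e r^{1/2}$ and $|\psi|\le\pi/2$ for $r\le r_0$. At most $1+\log_2^+(R_*/r_0)$ of the $r_i$ exceed $r_0$, and we discard these. For the others, \eqref{fsp} gives
\[
\frac{\e^2r_i^2}4\le r_i\psi(t_i,r_i)^2=\int_0^{r_i}(\psi^2+2r\psi\psi_r)(t_i,r)\,dr\lesssim E(t_i;r_i)\le E(\tau;(K+1)r_i).
\]
Divide by $r_i^2$ and sum over $i$. Since $\sum_i(r/r_i)^2\mathbf 1_{r\le(K+1)r_i}\lesssim K^2$, the bound \eqref{hardy} shows that $O(K^2\e^{-2})$ points remain.
\end{proof}

\begin{lem}\label{l:select}
Suppose that Proposition~\ref{p:Sigma} fails. Then there are points $(t_j,\la_j)\in\Sigma$ such that $\la_j\to\la\in[0,\infty)$,
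\begin{equation}\label{far}
t_j/\la_j\to\infty,\qquad(T_+-t_j)/\la_j\to\infty,
\end{equation}
and $\Sigma$ contains no point with $2\la_j\le r\le j\la_j$ and $|t-t_j|\le j\la_j$.
\end{lem}

\begin{proof}
Fix $j\ge2$ and start at a point $(\tau,r_1)\in\Sigma$. From a point $(t,r)$, move to any $(t',r')\in\Sigma$ with $2r\le r'\le jr$ and $|t'-t|\le jr$, as long as there is one. Summing a geometric series, we see that every point visited satisfies $|t-\tau|\le jr$. By Lemma~\ref{l:count}, the process stops after at most $J(j)$ steps.

The final point $(t_j,\la_j)$ satisfies $\la_j\le j^{J(j)}r_1$ and $t_j\ge\tau-jR_*$. So we can choose the starting point in such a way that $\la_j\le1/j$ or $t_j\ge j$. Pass to a subsequence with $\la_j\to\la$. If $\la>0$, then $t_j\to\infty$ and $T_+=\infty$, which gives \eqref{far}. If $\la=0$, a bounded subsequence of either ratio in \eqref{far} would contradict Lemma~\ref{l:count}, with $\tau=0$ or $\tau=T_+$.
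\end{proof}

Given such points, define
\[
\fy_j(t,r)=\la_j^{-1/2}\fy(t_j+\la_jt,\la_jr),\qquad N_j(t,r)=\la_j^{3/2}N(t_j+\la_jt,\la_jr),
\]
and $p_j=D\fy_j$. By \eqref{far}, the domains of these functions exhaust $\R\times(0,\infty)$. The following bounds are invariant under the rescaling:
\begin{equation}\label{inv}
\begin{gathered}
|\fy_j|+|p_j|\lesssim r^{1/2},\qquad|\p_t\fy_j|\lesssim r^{-1/2},\qquad|DN_j|\lesssim r^{-3/2},\\
\|\p_rp_j(t)\|_2+\|\p_tp_j(t)\|_2\lesssim1 .
\end{gathered}
\end{equation}
They make $\fy_j$ and $p_j$ locally equicontinuous. Along a subsequence, $\fy_j\to\fy_\infty$ and $p_j\to p_\infty=D\fy_\infty$ locally uniformly.

By \eqref{N}, $N_j$ is the integral of $-\la_j^2W(\la_jr,\la_j^{1/2}\chi)$ from $\chi=0$ to $\fy_j$. This integrand converges in $C^1_{\rm loc}$, and by \eqref{Qbd} its limit is $-\frac{20}3\chi^4r^{-4}$ when $\la=0$. So $N_j\to N_\infty$ and $DN_j\to DN_\infty$ locally uniformly, and $\fy_\infty$ solves \eqref{wave} with source $N_\infty$. There are two cases.
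\begin{itemize}
\item If $\la>0$, then $Q(r)+\la^{1/2}\fy_\infty(t/\la,r/\la)$ solves \eqref{an}. The boundary conditions hold because $|\fy_\infty|\lesssim\min(r^{1/2},(\la^2 r)^{-1/2})$.
\item If $\la=0$, then $N_\infty=-\frac43r^{-4}\fy_\infty^5$.
\end{itemize}
In both cases the choice of $(t_j,\la_j)$ gives
\begin{equation}\label{small}
\fy_\infty(0,1)\ne0,\qquad|\fy_\infty(t,r)|\le\e r^{1/2}\quad\text{for }r\ge2,\ t\in\R .
\end{equation}
The next lemma says that the limit has no incoming or outgoing radiation.

\begin{lem}\label{l:norad}
On $\R\times(0,\infty)$,
\[
(\p_r\mp\p_t)p_\infty(t,r)=\int_r^\infty DN_\infty\big(t\pm(\rho-r),\rho\big)\,d\rho .
\]
\end{lem}

\begin{proof}
Let $f_+$ be a weak $L^2$ limit of $f(t,\cdot+t)$ along a sequence $t\uparrow T_+$. Recall that $|DN|\lesssim r^{-3/2}$. Integrating \eqref{tr} along characteristics, we obtain
\begin{align*}
(p_r-p_t)(t,r)&=f_+(r-t)+\int_t^{T_+}DN(\tau,r+\tau-t)\,d\tau,\\
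(p_r+p_t)(t,r)&=f(0,-r-t)+\int_0^tDN(\tau,r+t-\tau)\,d\tau .
\end{align*}
Now rescale. The integrals converge to the asserted ones by \eqref{far}, \eqref{inv} and dominated convergence. On a compact set of $(t,r)$, the $L^2_r$ norms of the two remaining terms are bounded by the $L^2$ norms of the fixed functions $f_+$ and $f(0)$ on an interval of length $O(\la_j)$ centered at $-t_j$. These norms tend to zero, since either $\la_j\to0$, or $t_j\to\infty$ with $\la_j$ bounded.
\end{proof}

\subsection{Rigidity}
Write $\delta_\sigma v(t,r)=v(t+\sigma,r)-v(t,r)$. The following statement does not depend on the form of the nonlinearity.

\begin{prop}\label{p:rigid}
Let $\fy$, $p=D\fy$, $N$ and $S$ be continuous on $\R\times(0,\infty)$, with
\[
|\fy|+|p|\lesssim r^{1/2},\qquad|\fy_t|\lesssim r^{-1/2},\qquad|S|\lesssim r^{-3/2}.
\]
Suppose that
\begin{equation}\label{norad}
\fy_{tt}=(p/r)_r+N,\qquad(p_r\mp p_t)(t,r)=\int_r^\infty S\big(t\pm(\rho-r),\rho\big)\,d\rho,
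\end{equation}
and that for all $\sigma\in\R$
\begin{equation}\label{mu}
|\delta_\sigma N|+|\delta_\sigma S|\le\mu(r)r^{-2}\big(|\delta_\sigma\fy|+|\delta_\sigma p|\big).
\end{equation}
Here $\mu$ is bounded, and $\mu(r)\le\frac1{12}$ for $r\ge R$. Then $\fy$ does not depend on $t$.
\end{prop}

\begin{proof}
By \eqref{norad}, $p$ is $C^1$ with $|p_t|\lesssim r^{-1/2}$, and $\fy$ is $C^2$ in $t$. Fix $\sigma$, and put
\[
z=\delta_\sigma\fy,\qquad w=\delta_\sigma p,\qquad M(r)=\sup_t\big(|z|+|w|\big).
\]
Then $M\lesssim|\sigma|r^{-1/2}$. From \eqref{norad} and \eqref{mu} we get
\begin{equation}\label{dw}
\max(|w_t|,|w_r|)\le\int_r^\infty\mu M\,\frac{d\rho}{\rho^2}.
\end{equation}
Since $w\to0$ as $r\to\infty$, integrating once more gives the first of the two relations
\begin{equation}\label{sys}
|w|\le\int_r^\infty\mu M\,\frac{d\rho}\rho,\qquad(r^2z)_r=rw .
\end{equation}
These relations essentially force $z$ to behave like $r^{-2}$ at infinity unless it vanishes. We use this first as an upper bound and then as a lower bound. In between, the wave equation gains a power of $r$. Constants may depend on $R$, but not on $\sigma$.

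\smallskip
\emph{Step 1: $M\lesssim r^{-3/2}$ for $r\ge R$.}
For $\eta>0$ let $\omega=(r/R)^{-3/2}+\eta(r/R)^{-1/2}$. The number $K=\sup_{r\ge R}M/\omega$ is finite. By \eqref{sys}, $|w|\le\frac16K\omega$ for $r\ge R$. Integrating the second relation from $R$ gives
\[
|z(t,r)|\le(R/r)^2|z(t,R)|+\tfrac13K\omega(r).
\]
Hence $K\le\sup_t|z(t,R)|+\frac12K$, and so $K\le4\sup_t|\fy(t,R)|$. Now let $\eta\to0$.

\smallskip
\emph{Step 2: $M\lesssim|\sigma|r^{-5/2}$ for $r\ge R$.}
Step 1 and \eqref{dw} give $|w_t|+|w_r|\lesssim r^{-5/2}$. Therefore
\[
|z_{tt}|=|(w/r)_r+\delta_\sigma N|\lesssim r^{-7/2}.
\]
The elementary inequality $\|y'\|_\infty^2\le4\|y\|_\infty\|y''\|_\infty$ on $\R$, applied in $t$, gives $|z_t|\lesssim r^{-5/2}$. We have shown that
\[
|\fy_t(t+\sigma,r)-\fy_t(t,r)|+|p_t(t+\sigma,r)-p_t(t,r)|\lesssim r^{-5/2}
\]
uniformly in $\sigma$. Average over $\sigma\in[0,\Lambda]$ and let $\Lambda\to\infty$. Since $\fy$ and $p$ are bounded in $t$, the averages of the shifted terms tend to zero. Thus $|\fy_t|+|p_t|\lesssim r^{-5/2}$, and the claim follows by integrating in $t$.

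\smallskip
\emph{Step 3: $M=0$.}
By Step 2, $K'=\sup_{r\ge R}r^{5/2}M$ is finite, and $r^2z\to0$ at infinity. Integrating \eqref{sys} from infinity, we find for $r\ge R$ that
\[
|w|\le\tfrac1{30}K'r^{-5/2},\qquad|z|\le\tfrac1{15}K'r^{-5/2}.
\]
So $K'\le\frac1{10}K'$, and $M=0$ on $[R,\infty)$. On any interval $[a,R]$ with $a>0$, \eqref{sys} now gives $M(r)\le C_a\int_r^RM\,d\rho$. By Gronwall's inequality, $M=0$ there too. As $\sigma$ was arbitrary, $\fy$ is independent of $t$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:Sigma} and of Theorem~\ref{t:main}}\label{s:end}

\begin{proof}[Proof of Proposition~\ref{p:Sigma}]
Suppose that the proposition fails, and let $\fy_\infty$ be the limit constructed above. We apply Proposition~\ref{p:rigid} to $\fy_\infty$, with $N=N_\infty$ and $S=DN_\infty$. The pointwise bounds come from \eqref{inv}, and \eqref{norad} comes from \eqref{wave} and Lemma~\ref{l:norad}.

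Apply \eqref{lip} to the values of the original solution at two different times, rescale, and pass to the limit. This gives \eqref{mu} with the bounded function
\[
\mu(r)=C_2\Big(\la r\jp{\la r}^{-3/2}+\sup_t\frac{\fy_\infty(t,r)^2}r\Big),
\]
where $C_2$ depends only on $A$ and $n$. The first term vanishes if $\la=0$, and tends to zero as $r\to\infty$ if $\la>0$. By \eqref{small}, the second is at most $\e^2$ for $r\ge2$. We now fix $\e\le\e_1(A)$ with $C_2\e^2<\frac1{12}$. Then Proposition~\ref{p:rigid} shows that $\fy_\infty$ is static.

If $\la>0$, then $Q(r)+\la^{1/2}\fy_\infty(r/\la)$ solves \eqref{ode}, so $\fy_\infty=0$ by Theorem~\ref{t:Q}. If $\la=0$, then
\[
\Delta\fy_\infty=\big(2r^{-2}+\tfrac43r^{-4}\fy_\infty^4\big)\fy_\infty,\qquad|\fy_\infty|\lesssim r^{1/2}.
\]
The function $v=r+r^{-2}$ solves $\Delta v=2r^{-2}v$. For $\eta>0$, the functions $\pm\fy_\infty-\eta v$ are negative near $0$ and near $\infty$, and they cannot have a positive maximum. Letting $\eta\to0$, we again get $\fy_\infty=0$. In both cases this contradicts \eqref{small}.
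\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
By Proposition~\ref{p:Sigma}, $\Sigma$ lies in a rectangle $[0,T_*]\times[r_*,R_*]$ with $T_*<\infty$ and $r_*>0$. Hence $\|\mathbf 1_\Sigma\,r^{-3/2}\|_Y<\infty$. Proposition~\ref{p:crit} then shows that $T_+=\infty$ and that $\vec\psi$ scatters to $\vec Q_n$ in $\HH_0$. The statement for negative times follows by time reversal.
\end{proof}

\end{document}
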